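\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm,paralist}
\usepackage[vmargin=1in, hmargin=1.25in]{geometry}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue, urlcolor=blue]{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{maintheoremprime}{Theorem}
\renewcommand{\themaintheoremprime}{\Alph{maintheoremprime}$'$}
\newtheorem{steps}{Step}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\PMod}{PMod}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\HH}{H}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\vcd}{vcd}
\DeclareMathOperator{\tr}{tr}
\newcommand\Z{\mathbb{Z}}
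\newcommand\Q{\mathbb{Q}}
\newcommand\F{\mathbb{F}}
\newcommand\bV{\mathbf{V}}
\newcommand\tS{\widetilde{S}}
\newcommand\ov{\overline{v}}
\newcommand\Sep{\St^{\mathrm{sep}}}
\newcommand\NS{\St^{\mathrm{ns}}}
\newcommand{\p}[1]{\medskip\noindent{\bf #1.}}

\title{The high-dimensional cohomology of the moduli space of curves with level structures: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\noindent
Brendle--Broaddus--Putman gave super-exponential lower bounds for the top-degree rational cohomology
of level mapping class groups of surfaces with punctures and boundary. Their argument starts from a
theorem of Fullarton--Putman on closed surfaces. We give a short proof of these bounds that quotes no
result of either paper. One lemma on finite-index subgroups handles both punctures and boundary, and no
Birman exact sequence for level subgroups is needed. For a once-punctured surface, we replace the
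branching rule and partition identities of Fullarton--Putman by the trace of one explicit operator.
\end{abstract}

\tableofcontents

\section{Introduction}
\label{section:introduction}

Write $\Sigma_{g,n}^b$ for the oriented surface of genus $g$ with $n$ punctures and $b$ boundary
components, dropping indices that are zero. Its pure mapping class group $\PMod_{g,n}^b$ consists of the
orientation-preserving diffeomorphisms fixing each puncture and each boundary point, up to isotopy.
Finite-index subgroups of $\PMod_{g,n}^b$ correspond to finite covers of moduli space, and have the same
rational cohomology as those covers.

\p{Top-degree cohomology}
For $g \geq 1$ and $n+b \geq 1$, the virtual cohomological dimension is given by Harer's formula
\cite[Theorem 4.1]{Harer}
\begin{equation}
\label{eqn:vcd}
\vcd(\PMod_{g,n}^b) = 4g+2b+n-4.
\end{equation}
When $g \geq 2$ and $n+b=1$, the full group has no rational cohomology in this degree \cite{CFP, MSS}.

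\p{Level subgroups}
The situation changes on passing to the level-$\ell$ subgroup $\PMod_{g,n}^b[\ell]$, which consists of the
mapping classes acting trivially on $\HH_1(\Sigma_{g,n}^b;\Z/\ell)$. With $\ell \geq 2$ understood, put
\[h_{g,n}^b = \dim_{\Q} \HH^{4g+2b+n-4}(\PMod_{g,n}^b[\ell];\Q).\]
This number is finite, and it is also the dimension of the corresponding homology group.

\p{Main theorem}
We give a new proof of the following theorem of Brendle--Broaddus--Putman \cite[Theorem A]{BBP}.

\begin{maintheorem}
\label{maintheorem:highdim}
Let $g \geq 1$ and $\ell \geq 2$, and let $n,b \geq 0$.
\begin{compactitem}
\item If $n+b=1$, then for every prime $p$ dividing $\ell$ we have
\[h_{g,n}^b \geq \frac{1}{g} p^{2g-1} \prod_{k=1}^{g-1} (p^{2k}-1)p^{2k-1}.\]
\item If $n+b \geq 2$, then
\[h_{g,n}^b \geq \left(\prod_{k=1}^{n+b-1} \left(k\ell^{2g}-1\right)\right) \cdot h_{g,1}.\]
\end{compactitem}
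\end{maintheorem}

\p{Earlier proofs}
There are two proofs in \cite{BBP}. One constructs a Birman exact sequence for level subgroups, and the
other describes how the dualizing module changes when a puncture is added. Both obtain the first bullet
from a theorem of Fullarton--Putman \cite{FP}, without which the second bullet gives no positive bound.
That theorem is the hardest part of the argument. Fullarton--Putman map the top cohomology onto a quotient
$\NS$ of the Steinberg module of $\F_p^{2g}$. To find the dimension of $\NS$, they prove a branching rule for the
restriction of the Steinberg module to $\Sp_{2g}(\F_p)$, and then apply identities for partitions and
generating functions.

\p{Punctures and boundary}
Like the first proof in \cite{BBP}, ours uses a Hochschild--Serre spectral sequence and the punctures of a
finite cover. The simplification is that we never determine the kernel or the image of the forgetful map on
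level subgroups. The transfer makes the image irrelevant. As for the kernel, whichever cover it defines,
each orbit of punctures of that cover gives an invariant homology class. So we need only a lower bound on the
number of orbits, and this comes from the mod-$\ell$ homology class of a path, an invariant also used in
\cite[\S 5]{BBP}.

\p{A trace formula}
The main new ingredient is the computation of $\dim \NS$. Given an ordered orthogonal splitting of $\F_p^{2g}$,
replace each vector by its last nonzero component. This visibly respects the defining relations of the
Steinberg module, so it defines an operator, whose trace is a count of block-diagonal matrices. A weighted sum $E$
of these operators vanishes on the kernel of the map to $\NS$, because
$\log((1+s)(1+t))$ has no mixed terms. It also induces the identity on $\NS$. Hence $\dim \NS = \tr E$, and no
decomposition of the Steinberg module is required.

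\p{Sources of the ideas}
The space $\NS$, the value of its dimension, and the map to it in \S \ref{section:arcs} are due to
Fullarton--Putman. So is the statement of Lemma \ref{lemma:chains}, whose proof in \cite{FP} was inspired by
Broaddus \cite{Broaddus}; here it is a short consequence of the Solomon--Tits theorem. Our operators are composites
of the known coproduct and product on Steinberg modules (see \cite{AMP}), and related projections occur in \cite{FP, Pal}.
The formula for $E$ is that of the first Eulerian idempotent of a Hopf algebra \cite[\S 4.5]{Loday}, and the idea of
taking its trace comes from the theory of Hopf monoids \cite{AM}. We use no theorems about Hopf algebras.

\begin{remark}
Apart from elementary topology and group homology, we quote only \eqref{eqn:vcd}, three textbook facts from
\cite{Primer}, and Theorems \ref{theorem:solomontits} and \ref{theorem:harer} below. The earlier proofs rely on all of these
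as well, and none of them is specific to level subgroups.
\end{remark}

\p{Outline}
We reduce to a once-punctured surface in \S \ref{section:reductions}. The linear algebra is carried out in
\S \ref{section:steinberg}, and \S \ref{section:arcs} completes the proof.

\section{Initial reductions: removing the boundary and the punctures}
\label{section:reductions}

This section proves the second bullet of Theorem \ref{maintheorem:highdim}, and derives the first from the following case.

\begin{maintheoremprime}
\label{maintheorem:onepuncture}
Let $g \geq 1$ and $\ell \geq 2$, and let $p$ be a prime dividing $\ell$. Then
\[h_{g,1} \geq \frac{|\Sp_{2g}(\F_p)|}{g(p^{2g}-1)}.\]
\end{maintheoremprime}

Homology in this section has rational coefficients unless others are shown.

\begin{lemma}
\label{lemma:extension}
Let $\rho\colon \Gamma \rightarrow \Gamma'$ be a homomorphism whose kernel $K$ is free and whose image has finite index.
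If $d = \vcd(\Gamma')$ is finite, then
\[\dim \HH_{d+1}(\Gamma) \geq \dim \HH_1(K)^{\Gamma} \cdot \dim \HH_d(\Gamma').\]
\end{lemma}
\begin{proof}
Put $Q = \rho(\Gamma)$. The homology of $Q$ with coefficients in any $\Q[Q]$-module vanishes above degree $d$, and that of
$K$ vanishes above degree $1$. The Hochschild--Serre spectral sequence therefore gives
$\HH_{d+1}(\Gamma) \cong \HH_d(Q;\HH_1(K))$. The vanishing above degree $d$ also makes $\HH_d(Q;-)$ left exact, so this space contains
\[\HH_d(Q;\HH_1(K)^{\Gamma}) = \HH_d(Q) \otimes \HH_1(K)^{\Gamma}.\]
Finally, $\HH_d(Q)$ surjects onto $\HH_d(\Gamma')$ by the transfer.
\end{proof}

We apply this to two standard exact sequences \cite[Proposition 3.19 and Theorem 4.6]{Primer}. For $g \geq 1$, capping a
boundary component with a punctured disc and filling in a puncture give, respectively,
\begin{align}
&1 \longrightarrow \Z \longrightarrow \PMod_{g,n}^b \longrightarrow \PMod_{g,n+1}^{b-1} \longrightarrow 1 && (b \geq 1), \label{eqn:capping}\\
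&1 \longrightarrow \pi_1(\Sigma_{g,n-1}) \longrightarrow \PMod_{g,n} \longrightarrow \PMod_{g,n-1} \longrightarrow 1 && (n \geq 2). \label{eqn:birman}
\end{align}
In each case the inclusion of surfaces is surjective on $\HH_1(-;\Z/\ell)$, so the level-$\ell$ subgroup $\Gamma$ of the middle group
maps into the level-$\ell$ subgroup $\Gamma'$ of the quotient. Since $\Gamma$ has finite index, so does its image. The kernel $K$ is free,
and $\vcd(\Gamma) = \vcd(\Gamma')+1$ by \eqref{eqn:vcd}. Thus Lemma \ref{lemma:extension} applies to both sequences.

In \eqref{eqn:capping} the group $K$ is infinite cyclic and central, so we get
\begin{equation}
\label{eqn:boundary}
h_{g,n}^b \geq h_{g,n+1}^{b-1} \quad \quad (b \geq 1).
\end{equation}
The next lemma treats \eqref{eqn:birman}.

\begin{lemma}
\label{lemma:puncture}
For $g \geq 1$ and $n \geq 2$, we have $h_{g,n} \geq ((n-1)\ell^{2g}-1) \cdot h_{g,n-1}$.
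\end{lemma}
\begin{proof}
Let $Z = \{z_1,\ldots,z_n\} \subset \Sigma_g$ be the set of punctures, and put
\[S = \Sigma_g \setminus \{z_1,\ldots,z_{n-1}\}, \quad \Gamma = \PMod_{g,n}[\ell], \quad K = \Gamma \cap \pi_1(S,z_n).\]
By Lemma \ref{lemma:extension}, it suffices to show that $\dim \HH_1(K)^{\Gamma} \geq (n-1)\ell^{2g}-1$.

Let $R$ be the set of homotopy classes of paths in $S$, not necessarily embedded, that run from $z_n$ out to a puncture of $S$.
The group $\PMod_{g,n}$ acts on $R$, and its point-pushing subgroup $\pi_1(S,z_n)$ acts by prepending loops. Hence lifting paths
identifies $K \backslash R$ with the set of punctures of the finite based cover $\tS \rightarrow S$ with fundamental group $K$.

An element $f \in \Gamma$ acts on $\pi_1(S,z_n)$ by conjugation, so it preserves $K$ and has a based lift to $\tS$. This lift induces
the conjugation action on $\HH_1(\tS) = \HH_1(K)$, and it permutes the punctures as $f$ permutes $K \backslash R$. Sending each puncture to
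a small positively oriented loop around it thus gives a $\Gamma$-equivariant map $\Q[K \backslash R] \rightarrow \HH_1(K)$. Its kernel is
the line spanned by the sum of all the punctures. The sum over any $\Gamma$-orbit is invariant, so
\[\dim \HH_1(K)^{\Gamma} \geq |\Gamma \backslash R| - 1.\]

To bound $|\Gamma \backslash R|$, send each path to its class in
\[\HH_1(\Sigma_g,Z;\Z/\ell) \cong \HH^1(\Sigma_{g,n};\Z/\ell) \cong \Hom(\HH_1(\Sigma_{g,n};\Z/\ell),\Z/\ell).\]
These duality isomorphisms are equivariant, so $\Gamma$ preserves the class. For each $k<n$, the classes with boundary $z_k - z_n$ form a coset of
$\HH_1(\Sigma_g;\Z/\ell) \cong (\Z/\ell)^{2g}$, and we obtain all of them by prepending loops to one path from $z_n$ to $z_k$.
Therefore $|\Gamma \backslash R| \geq (n-1)\ell^{2g}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{maintheorem:highdim}, assuming Theorem \ref{maintheorem:onepuncture}]
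Iterating \eqref{eqn:boundary} gives $h_{g,n}^b \geq h_{g,n+b}$. The second bullet follows by iterating Lemma \ref{lemma:puncture}.
The first follows from Theorem \ref{maintheorem:onepuncture} and the formula
\begin{equation}
\label{eqn:order}
|\Sp_{2g}(\F_p)| = \prod_{k=1}^{g} (p^{2k}-1)p^{2k-1}. \qedhere
\end{equation}
\end{proof}

\section{The nonseparated Steinberg module}
\label{section:steinberg}

We define the space $\NS$ in \S \ref{section:apartments}, compute its dimension in \S \ref{section:trace}, and find generators for it in
\S \ref{section:chains}.

\subsection{Apartments}
\label{section:apartments}

Let $V$ be an $\F_p$-vector space of dimension $d \geq 1$. The {\em Steinberg module} $\St(V)$ is the $\Q$-vector space generated by symbols
$[v_1,\ldots,v_d]$, where the $v_i \in V$ are nonzero, subject to these relations:
\begin{compactitem}
\item[(R1)] The symbol is zero if the $v_i$ are linearly dependent.
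\item[(R2)] The symbol is alternating in the $v_i$, and is unchanged when they are rescaled.
\item[(R3)] $\sum_{i=0}^d (-1)^i [v_0,\ldots,\widehat{v_i},\ldots,v_d] = 0$ for all nonzero $v_0,\ldots,v_d \in V$.
\end{compactitem}
We call the symbol of a basis an {\em apartment}. By Lee--Szczarba \cite[Theorem 3.1]{LS}, this is a presentation of the top reduced rational homology of the
Tits building of $V$. We need one classical fact about it; see \cite[Theorem IV.5.2]{Brown}, or \cite[Theorem 6.7]{APS} for this formulation.

\begin{theorem}[Solomon--Tits]
\label{theorem:solomontits}
Fix a basis $e_1,\ldots,e_d$ of $V$. The apartments $[v_1,\ldots,v_d]$ with $v_i \in e_i + \langle e_1,\ldots,e_{i-1} \rangle$ for all $i$ form a
basis of $\St(V)$. This basis is indexed by the $p^{\binom{d}{2}}$ upper unitriangular matrices.
\end{theorem}

From now on, $V$ has dimension $2g \geq 2$ and carries a symplectic form $\omega$. A {\em splitting} of $V$ of length $|\bV| = m \geq 1$ is a sequence
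$\bV = (V_1,\ldots,V_m)$ of nonzero, pairwise orthogonal subspaces whose direct sum is $V$. Each $V_i$ is then symplectic.
An apartment is {\em separated} if there is a splitting $(V',V'')$ such that each of its vectors lies in $V'$ or in $V''$. Let $\Sep(V)$ be the span of the
separated apartments, and put
\[\NS(V) = \St(V)/\Sep(V).\]

\subsection{The dimension as a trace}
\label{section:trace}

Fix a splitting $\bV = (V_1,\ldots,V_m)$ and put $U_i = V_1 \oplus \cdots \oplus V_i$. The {\em leading term} $\ov$ of a nonzero vector $v \in V$ is
its last nonzero component in $V_1 \oplus \cdots \oplus V_m$.

\begin{lemma}
\label{lemma:leading}
The formula $L_{\bV}[v_1,\ldots,v_{2g}] = [\ov_1,\ldots,\ov_{2g}]$ defines an endomorphism of $\St(V)$. Moreover:
\begin{compactitem}
\item[(a)] If $L_{\bV}[v_1,\ldots,v_{2g}] \neq 0$, then each $U_i$ is spanned by some of the $v_j$.
\item[(b)] $\tr L_{\bV} = \prod_{i=1}^m p^{\binom{\dim V_i}{2}}$.
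\end{compactitem}
\end{lemma}
\begin{proof}
Suppose that the $\ov_j$ form a basis of $V$. Those lying in $V_i$ then span $V_i$, and they agree with the corresponding $v_j$ modulo $U_{i-1}$.
By induction on $i$, the $v_j$ lying in $U_i$ span $U_i$. In particular the $v_j$ form a basis, so the formula respects (R1). It respects (R2) and (R3)
because leading terms are nonzero and commute with rescaling. This proves that $L_{\bV}$ is well defined, and it also proves (a).

For (b), apply Theorem \ref{theorem:solomontits} to a concatenation of bases of $V_1,\ldots,V_m$. The map $L_{\bV}$ sends the basis element indexed by
a unitriangular matrix to the one indexed by the block-diagonal part of that matrix. Its trace is therefore the number of block-diagonal unitriangular matrices.
\end{proof}

\begin{proposition}
\label{proposition:dimension}
We have $\displaystyle \dim \NS(V) = \frac{|\Sp_{2g}(\F_p)|}{g(p^{2g}-1)}$.
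\end{proposition}
\begin{proof}
Summing over all splittings of $V$, define
\[E = \sum_{\bV} \frac{(-1)^{|\bV|-1}}{|\bV|} L_{\bV}.\]
The splitting of length $1$ contributes the identity, and every other $L_{\bV}$ has image in $\Sep(V)$. So $E$ induces the identity on $\NS(V)$.
We will show that $E$ vanishes on $\Sep(V)$, which gives $\dim \NS(V) = \tr E$, and then compute the trace.

\begin{steps}
The map $E$ kills every separated apartment.
\end{steps}

Let $\mathfrak{a}$ be an apartment separated by $(V',V'')$. Call a splitting $\bV$ {\em adapted} if $V_i = (V_i \cap V') \oplus (V_i \cap V'')$ for all $i$.
If $L_{\bV}(\mathfrak{a}) \neq 0$, then by Lemma \ref{lemma:leading}(a) the orthogonal projection onto $V'$ preserves every $U_i$. This projection is self-adjoint
for $\omega$, so it also preserves $V_i = U_i \cap U_{i-1}^{\perp}$. Thus only adapted splittings contribute to $E(\mathfrak{a})$.

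An adapted splitting $\bV$ induces splittings $\bV'$ of $V'$ and $\bV''$ of $V''$, by intersecting and discarding zero terms. The leading term of a vector of
$V'$ depends only on $\bV'$, and likewise for $V''$. So $L_{\bV}(\mathfrak{a})$ depends only on the pair $(\bV',\bV'')$.

Fix such a pair, of lengths $m',m'' \geq 1$. The adapted splittings inducing it are built term by term: each $V_i$ is the next unused term of $\bV'$, or the next
unused term of $\bV''$, or the sum of the two. The number of them of length $m$ is therefore the coefficient of $s^{m'}t^{m''}$ in $(s+t+st)^m$. Their total weight in $E$
is the coefficient of $s^{m'}t^{m''}$ in
\[\sum_{m \geq 1} \frac{(-1)^{m-1}}{m}(s+t+st)^m = \log(1+s) + \log(1+t),\]
which is zero. Hence $E(\mathfrak{a}) = 0$.

\begin{steps}
The trace of $E$ is $|\Sp_{2g}(\F_p)|/(g(p^{2g}-1))$.
\end{steps}

Put $a_0 = 1$ and $a_k = p^{\binom{2k}{2}}/|\Sp_{2k}(\F_p)|$ for $k \geq 1$, and let $A(x) = \sum_{k \geq 0} a_k x^k$. The splittings whose terms have
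dimensions $2g_1,\ldots,2g_m$ form a single $\Sp(V)$-orbit, with stabilizer $\prod_i \Sp_{2g_i}(\F_p)$. Lemma \ref{lemma:leading}(b) now gives
\[\frac{\tr E}{|\Sp_{2g}(\F_p)|} = \sum_{m \geq 1} \frac{(-1)^{m-1}}{m} \sum_{\substack{g_1+\cdots+g_m = g \\ g_i \geq 1}} a_{g_1} \cdots a_{g_m},\]
and the right side is the coefficient $c_g$ of $x^g$ in $\log A(x)$.

Put $q = p^2$. By \eqref{eqn:order} we have $(q^k-1)a_k = q^{k-1}a_{k-1}$. This says that $A(x) = (1-x)A(qx)$, which is the functional equation of Euler's $q$-exponential. Thus
\[\log A(qx) - \log A(x) = -\log(1-x),\]
and comparing coefficients of $x^g$ gives $(q^g-1)c_g = 1/g$.
\end{proof}

\subsection{Generators}
\label{section:chains}

Call a basis $v_1,\ldots,v_d$ {\em tridiagonal} if $\omega(v_i,v_j) = 0$ whenever $|i-j| \geq 2$. Call it a {\em chain} if in addition $\omega(v_i,v_{i+1}) = 1$ for all $i<d$.

\begin{lemma}
\label{lemma:chains}
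The apartments of chains span $\NS(V)$.
\end{lemma}
\begin{proof}
If a tridiagonal basis has $\omega(v_i,v_{i+1}) = 0$ for some $i$, then its apartment is separated. Otherwise it can be rescaled to a chain. So it suffices to prove the following
claim and apply it with $W = V$ and $\lambda = 0$.

\smallskip
{\em Let $W$ be a space of dimension $d \geq 1$ with a possibly degenerate alternating form $\omega$ and a linear functional $\lambda$. Then $\St(W)$ is spanned by
the apartments of tridiagonal bases $v_1,\ldots,v_d$ with $\lambda(v_i) = 0$ for all $i<d$.}
\smallskip

This is trivial for $d=1$. For $d \geq 2$, choose a hyperplane $H$ of $W$ contained in $\ker \lambda$. For each $v \in W \setminus H$, appending $v$ to symbols defines a
linear map $\St(H) \rightarrow \St(W)$; the extra term in (R3) vanishes by (R1). The images of these maps span $\St(W)$, by Theorem \ref{theorem:solomontits} with
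$e_1,\ldots,e_{d-1} \in H$. Now fix $v$ and apply the inductive hypothesis to $H$ with the functional $\omega(-,v)$. Appending $v$ to each of the resulting bases gives a
basis of the required kind.
\end{proof}

\section{The once-punctured surface: via arc systems}
\label{section:arcs}

We first recall the description of the top cohomology in terms of arcs, and then prove Theorem \ref{maintheorem:onepuncture}.

\p{Arc systems}
Regard the puncture of $\Sigma_{g,1}$ as a marked point $\ast \in \Sigma_g$. An {\em arc system} is a collection of simple loops based at $\ast$ that meet only at
$\ast$, with none bounding a disc and no two isotopic, taken up to isotopy fixing $\ast$. It {\em fills} if all components of its complement are discs.
Let $C_k$ be the $\Q$-vector space generated by ordered systems $(\alpha_1,\ldots,\alpha_k)$, where reordering multiplies a system by the sign of the permutation and
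systems that do not fill are set to zero. Let $\partial\colon C_{k+1} \rightarrow C_k$ be the alternating sum of the deletions of one loop.

The following is Harer's duality theorem \cite[Theorem 4.1]{Harer}, with the dualizing module written in terms of his arc complex as in \cite[Proposition 3.3]{Broaddus}.

\begin{theorem}[Harer]
\label{theorem:harer}
For $g \geq 1$ and any finite-index subgroup $\Gamma$ of $\PMod_{g,1}$, the space $\HH^{4g-3}(\Gamma;\Q)$ is isomorphic to the coinvariants $(C_{2g}/\partial C_{2g+1})_{\Gamma}$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{maintheorem:onepuncture}]
Let $\Gamma = \PMod_{g,1}[\ell]$, and let $V = \HH_1(\Sigma_g;\F_p)$ with its intersection form $\omega$. Since $p$ divides $\ell$, the group $\Gamma$ acts trivially on $V$.
By Theorem \ref{theorem:harer} and Proposition \ref{proposition:dimension}, it suffices to find a $\Gamma$-invariant surjection $\phi\colon C_{2g} \rightarrow \NS(V)$
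with $\phi \circ \partial = 0$.

\setcounter{steps}{0}
\begin{steps}
We define $\phi$.
\end{steps}

Orient the loops $\alpha_i$ of a system arbitrarily, let $v_i \in V$ be their classes, and put
\[\phi(\alpha_1,\ldots,\alpha_{2g}) = [v_1,\ldots,v_{2g}],\]
reading the right side as $0$ if some $v_i$ is zero. By (R2), this is alternating and independent of the orientations. If $X$ is the union of the loops, then
\[V/\langle v_1,\ldots,v_{2g} \rangle \cong \HH_1(\Sigma_g,X;\F_p) \cong \HH^1(\Sigma_g \setminus X;\F_p).\]
This is nonzero if the system does not fill, and then $\phi$ vanishes on the system by (R1). So $\phi$ is well defined, and it is $\Gamma$-invariant by construction.

\begin{steps}
We have $\phi \circ \partial = 0$.
\end{steps}

Let $\tau = (\alpha_0,\ldots,\alpha_{2g})$ be an arc system, with classes $v_0,\ldots,v_{2g}$. If all $v_i$ are nonzero, then $\phi(\partial \tau) = 0$ by (R3). If $v_j = 0$, then
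\[\phi(\partial \tau) = \pm [v_0,\ldots,\widehat{v_j},\ldots,v_{2g}].\]
In this case $\alpha_j$ separates $\Sigma_g$, and both sides have positive genus because $\alpha_j$ bounds no disc. The homology groups of the two sides form a splitting of $V$.
Every other $\alpha_i$ lies in the closure of one side, so the displayed symbol is zero or separated. Either way it vanishes in $\NS(V)$.

\begin{steps}
The map $\phi$ is surjective.
\end{steps}

Choose simple closed curves $\gamma_1,\ldots,\gamma_{2g}$ on $\Sigma_g$ such that consecutive curves cross once and all other pairs are disjoint. Orient them so that their
classes $u_i$ satisfy $\omega(u_i,u_{i+1}) = 1$. The Gram matrix of the $u_i$ has determinant $1$, so they form a basis of $V$, and this basis is a chain.

For $1<i<2g$, choose a segment of $\gamma_i$ joining its two crossing points. These segments form an embedded path containing all the crossings (for $g=1$, take the single crossing point).
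Collapse this path to a point, which we take as $\ast$. The $\gamma_i$ become simple loops meeting only at $\ast$. Their classes are linearly independent, so they form an arc system $\sigma$, and
$\phi(\sigma) = [u_1,\ldots,u_{2g}]$.

All chains have the same Gram matrix, so $\Sp(V)$ permutes them transitively. The map $\PMod_{g,1} \rightarrow \Sp(V)$ is surjective \cite[Chapter 6]{Primer}, so the apartment of
any chain is $\phi(f(\sigma))$ for some $f \in \PMod_{g,1}$. These apartments span $\NS(V)$ by Lemma \ref{lemma:chains}.
\end{proof}

\begin{remark}
For $g \geq 2$, the spectral sequence of the extension
\[1 \longrightarrow \pi_1(\Sigma_g) \longrightarrow \PMod_{g,1}[\ell] \longrightarrow \PMod_g[\ell] \longrightarrow 1\]
identifies $\HH^{4g-3}(\PMod_{g,1}[\ell];\Q)$ with $\HH^{4g-5}(\PMod_g[\ell];\Q)$. Thus \S\S \ref{section:steinberg}--\ref{section:arcs} also reprove \cite[Theorem A]{FP}.
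A reader who is content to quote that theorem, as \cite{BBP} does, needs only \S \ref{section:reductions} when $g \geq 2$.
\end{remark}

\begin{thebibliography}{99}
\small

\bibitem{AM}
M. Aguiar and S. Mahajan, Hopf monoids in the category of species, in {\em Hopf algebras and tensor categories}, Contemp. Math. 585, Amer. Math. Soc., 2013. arXiv:1210.3120.

\bibitem{AMP}
A. Ash, J. Miller, and P. Patzt, Hopf algebras, Steinberg modules, and the unstable cohomology of $\mathrm{SL}_n(\Z)$ and $\mathrm{GL}_n(\Z)$, arXiv:2404.13776.

\bibitem{APS}
A. Ash, A. Putman, and S. V Sam, Homological vanishing for the Steinberg representation, Compos. Math. 154 (2018). arXiv:1704.08344.

\bibitem{BBP}
T. Brendle, N. Broaddus, and A. Putman, The high-dimensional cohomology of the moduli space of curves with level structures II: punctures and boundary, arXiv:2003.10913.

\bibitem{Broaddus}
N. Broaddus, Homology of the curve complex and the Steinberg module of the mapping class group, Duke Math. J. 161 (2012), 1943--1969. arXiv:0711.0011.

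\bibitem{Brown}
K. S. Brown, {\em Buildings}, Springer, 1989.

\bibitem{CFP}
T. Church, B. Farb, and A. Putman, The rational cohomology of the mapping class group vanishes in its virtual cohomological dimension, Int. Math. Res. Not. (2012), 5025--5030.

\bibitem{Primer}
B. Farb and D. Margalit, {\em A primer on mapping class groups}, Princeton University Press, 2012.

\bibitem{FP}
N. Fullarton and A. Putman, The high-dimensional cohomology of the moduli space of curves with level structures, J. Eur. Math. Soc. 22 (2020), 1261--1287. arXiv:1610.03768.

\bibitem{Harer}
J. Harer, The virtual cohomological dimension of the mapping class group of an orientable surface, Invent. Math. 84 (1986), 157--176.

\bibitem{LS}
R. Lee and R. H. Szczarba, On the homology and cohomology of congruence subgroups, Invent. Math. 33 (1976), 15--53.

\bibitem{Loday}
J.-L. Loday, {\em Cyclic homology}, Springer, 1992.

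\bibitem{MSS}
S. Morita, T. Sakasai, and M. Suzuki, Abelianizations of derivation Lie algebras of the free associative algebra and the free Lie algebra, Duke Math. J. 162 (2013), 965--1002.

\bibitem{Pal}
U. Pal, A projective resolution of the symplectic Steinberg module, arXiv:2605.06499.

\end{thebibliography}

\end{document}
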